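\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\x{{\bf x}}
\def\X{{\bf X}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\L{{\cal L}}
\def\H{{\cal H}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\t{\theta}
\def\r{\varrho}
\def\p{\partial}
\def\D{\widehat D}
\def\const{{\rm const}\,}

\title{Mean field games with absorption and common noise:\\ convergence of Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Games of $N$ players are considered in which the players share a common noise and are removed at the first exit from a bounded domain. For monotone costs and any time horizon, the limit game is shown to have a unique equilibrium adapted to the common noise. The closed-loop Nash equilibria converge to it at the sampling rate of the costs, which is $N^{-1/2}$ in every dimension for the usual classes of costs. It is also shown that the master equation lacks here the regularity that it has in the absence of a boundary.
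\\ {\it Key words and phrases:} mean field games, convergence problem, backward SPDEs, first exit times, common noise
\end{abstract}

\section{Introduction}
This paper is concerned with stochastic differential games of $N$ players who move in a bounded domain $D\subset\R^n$, are exposed to a common noise, and leave the game when they reach $\p D$. Such games describe defaults of banks or exhaustion of resources in a random market. We ask whether their Nash equilibria converge, as $N\to\infty$, to an equilibrium of a mean field game in the sense of Lasry and Lions (2007) and Huang {\it et al} (2006). For closed-loop strategies, this is known as the convergence problem. It is delicate because every player reacts to every other one, so the influence of a single player is not known a priori to be small.

For monotone games without a boundary, the problem was solved by Cardaliaguet {\it et al} (2019). They constructed a smooth solution $U(t,x,m)$ of the master equation and showed that, evaluated at empirical measures, it almost solves the Nash system (see also Carmona and Delarue (2018)). Mou and Zhang (2024) weakened the smoothness of the data, and Cirant and Redaelli (2024) estimated Nash systems directly. Convergence to weak equilibria, without monotonicity and without a rate, was proved by Lacker (2020) and by Lacker and Le Flem (2023). Ricciardi (2023) treated a reflecting boundary without common noise.

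Games with absorption were studied by Campi and Fischer (2018) and Campi {\it et al} (2021), who built approximate Nash equilibria from the limit game. The master equation with a Dirichlet condition was solved by Di Persio {\it et al} (2022) and Graber and Sircar (2023). These four papers have no common noise. The work closest to ours is Burzoni and Campi (2023), where both absorption and common noise are present. There, weak equilibria, which need not be adapted to the common noise, and approximate Nash equilibria were obtained without monotonicity. To our knowledge, the convergence of the exact Nash equilibria has remained open in this case.

There is a specific obstacle. Take $D=(0,1)$, unit individual noise, and common noise of intensity $\b$. In its principal part, the equation for the derivative $K(t,x,y)$ of $U$ with respect to the measure is
$$
K'_t+\tfrac12(1+\b^2)(K''_{xx}+K''_{yy})+\b^2K''_{xy}=0,\qquad K|_{\p(D\times D)}=0 .
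$$
For $\b=0$, the variables separate. For $\b\ne0$, the corner at the origin is obtuse for this operator, and $K''_{xy}$ is unbounded even for smooth data with compact support (Theorem \ref{ThSing}). Bounds for such mixed derivatives are what the master equation method uses.

Below, we solve the convergence problem with absorption and common noise for monotone costs and a compact control set (Theorems \ref{ThMFG}--\ref{ThConv}). Both noise coefficients may depend on the state. The running cost is only measurable in the state, and it may depend on the fraction of absorbed players. No derivatives with respect to the measure are used.

One of our tools comes from the study of backward parabolic Ito equations by Dokuchaev (2012). There the solution is written as a conditional expectation, a gradient term that is not small is controlled by an estimate with a universal constant, and time intervals are joined by the semi-group property. The outcome is the second fundamental inequality in a domain whose boundary is crossed by the noise. We use this inequality to follow the value of a player up to the exit time. Our treatment of the Nash system resembles this scheme, but the gradient term is the reaction of the other players and the constant has to be independent of $N$. The main new steps are this gradient estimate (Lemma \ref{lemUniv}), H\"older bounds for $U$ that survive the corner singularity (Lemma \ref{lemApr}), and the fact that these weak bounds suffice (Lemma \ref{lemInfl}).

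Several other tools are borrowed. The weak formulation follows Carmona and Lacker (2015) and Possama\"{\i} and Tangpi (2021), and the coupling is that of Lindvall and Rogers (1986). Restarting from $U$ on short intervals goes back to Delarue (2002) and, for Nash systems, to Mou and Zhang (2024). Lemma \ref{lemStab} adapts the comparison argument of Cardaliaguet {\it et al} (2019), and the last step uses the entropy method of Jabin and Wang (2016).

Consequences for the exit times are given in Section \ref{SecAppl}.

\section{Definitions}
\subsection{Spaces and classes of functions}
Fix $T>0$ and a bounded domain $D\subset\R^n$ with $C^3$ boundary. Collapse $\p D$ to a point $\dagger$, and equip $\D=D\cup\{\dagger\}$ with the metric
$$
\r(x,\dagger)={\rm dist}(x,\p D),\qquad \r(x,y)=\min\big(|x-y|,\ \r(x,\dagger)+\r(y,\dagger)\big).
$$
Functions given on $D$, and all gradients, are set to zero at $\dagger$. Null sets in $\D$ and $\D^N$ refer to the sum of the Lebesgue measure and $\delta_\dagger$, and to its powers. The essential supremum is denoted by $\|\cdot\|_\infty$; for random functions it is also taken over $\omega$.

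For $f:\D\to\R$, let $[f]_\g=\sup|f(x)-f(y)|/\r(x,y)^\g$. Note that $\sup|f|\le\const[f]_\g$ if $f(\dagger)=0$. For $f:\D^N\to\R$, the symbol $[f]_\g$ stands for the supremum of these seminorms in one variable, the others being fixed. The gradient in $x_j$ is $\nabla_j$. The map $\pi_k$ replaces the $k$th component of $\x\in\D^N$ by $\dagger$, and $\Delta_kf=f-f\circ\pi_k$.

Let $\M$ be the set of probability measures on $\D$, with the Borel sets of the weak topology. We write $\langle f,m\rangle=\int f\,dm$ and $m_\x=N^{-1}\sum_j\delta_{x_j}$. The total variation norm is $\|\cdot\|$, and $\|m-m'\|_{-\g}=\sup\{\langle f,m-m'\rangle:[f]_\g\le1\}$.

\begin{definition}\label{defK}\rm
$\K(\Lambda)$ is the class of Borel functions $\Gamma:D\times\M\to\R$ such that
\begin{itemize}
\item[(i)] $[\Gamma(\cdot,m)]_1\le\Lambda$;
\item[(ii)] $[\Gamma(\cdot,m)-\Gamma(\cdot,m')]_{1/2}\le\Lambda\|m-m'\|$;
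\item[(iii)] $|\Gamma(x,m)-\Gamma(x,m')|\le\Lambda\lambda\,\r(y,y')^{1/4}$ whenever $m-m'=\lambda(\delta_y-\delta_{y'})$, $\lambda\ge0$.
\end{itemize}
\end{definition}

\begin{definition}\rm
The sampling error of a bounded Borel function $\Gamma:D\times\M\to\R$ is
$$
\e_N(\Gamma)=\sup\big(\E|\Gamma(\eta^1,m_\eta)-\Gamma(\eta^1,\E m_\eta)|^2\big)^{1/2},
$$
the supremum being over random vectors $\eta\in\D^N$ with independent components.
\end{definition}

\subsection{The games}
A game starts at a time $s\in[0,T]$. The canonical probability space carries independent initial states $\eta^i\in\D$, Wiener processes $B^i$ in $\R^n$, $i=1,\dots,N$, and a Wiener process $w$ in $\R^d$. The Wiener processes vanish at time $s$. Let $\F_t$ be the augmented filtration of $w$, and let $\G_t$ be that of all these objects. Define
$$
dS^i_t=dM^i_t+\b(S^i_t)\,dw(t),\qquad dM^i_t=\sigma(S^i_t)\,dB^i_t,\qquad S^i_s=\eta^i,
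$$
where a start at $\dagger$ means a start at a fixed point of $\p D$. Let $\tau^i$ be the first exit time of $S^i$ from $D$. Put $X^i_t=S^i_t$ for $t<\tau^i$ and $X^i_t=\dagger$ afterwards. Let $\X=(X^1,\dots,X^N)$ and $m^N_t=m_{\X_t}$. The superscript $(t,\x)$ indicates a start from $\x$ at time $t$.

A control of player $i$ is a $\G_t$-progressive process $\a^i$ with values in a set $A\subset\R^n$ before $\tau^i$, and equal to zero afterwards. A profile $\a=(\a^i)$ defines the measure $\P^\a$ whose density is the stochastic exponential of $\sum_i\int\sigma(S^i)^{-1}\a^i\cdot dB^i$. Under $\P^\a$, the process $S^i$ has drift $\a^i$. Since $\G_t$ is generated by $w$ and the $S^i$, the controls are closed-loop strategies that may depend on the whole history. Player $i$ minimizes
\begin{equation}\label{cost}
J^i(\a)=\E^\a\Big[\int_s^T\big(L(X^i_t,\a^i_t)+F(X^i_t,m^N_t)\big)dt+G(X^i_T,m^N_T)\Big].
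\end{equation}
By our convention, nothing is paid after $\tau^i$. A profile is a {\it Nash equilibrium} if no player can lower his cost by changing his own control.

In the limit game there is one player, whose initial state has a law $\mu\in\M$; the index $i$ is then omitted. A {\it flow} is an $\F_t$-progressive process $m_t$ in $\M$. Let $J(\a,m)$ be the cost (\ref{cost}) with $m$ in place of $m^N$.

\begin{definition}\rm
A flow $m$ is an equilibrium from $(s,\mu)$ if there is a control $\a$ that minimizes $J(\cdot,m)$ and satisfies $m_t=\P^\a(X_t\in\cdot\,|\F_t)$ a.s. for all $t$.
\end{definition}

\section{Conditions and review of known results}
The following conditions are assumed everywhere below.

\begin{condition}\label{cond1}
The functions $\sigma:\R^n\to\R^{n\times n}$ and $\b:\R^n\to\R^{n\times d}$ are bounded and Lipschitz, and $\sigma$ has a bounded inverse.
\end{condition}

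\begin{condition}\label{cond2}
The set $A$ is compact and convex. The function $L:D\times A\to\R$ is bounded and Borel. For some $\kappa>0$, the function $L(x,a)-\kappa|a|^2/2$ is continuous and convex in $a$.
\end{condition}

\begin{condition}\label{cond3}
The functions $F,G:D\times\M\to\R$ are Borel, and, for some $\Lambda_0$,
\begin{gather*}
|F|\le\Lambda_0,\qquad |F(x,m)-F(x,m')|\le\Lambda_0\|m-m'\|,\\
[G(\cdot,m)]_1\le\Lambda_0,\qquad [G(\cdot,m)-G(\cdot,m')]_{1/2}\le\Lambda_0\|m-m'\|_{-1/4}.
\end{gather*}
\end{condition}

\begin{condition}\label{cond4} (Monotonicity)
For $\Gamma=F$ and for $\Gamma=G$, and for all $m,m'\in\M$, we have $\langle\Gamma(\cdot,m)-\Gamma(\cdot,m'),m-m'\rangle\ge0$.
\end{condition}

Let ${\cal P}$ consist of $n,d,D,T,A$ and the constants in these conditions. The letters $C,c$ denote positive constants that depend only on ${\cal P}$; in particular, they do not depend on $N$. Clearly, $G\in\K(C)$.

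Let $h(x,p)=\min_{a\in A}(a\cdot p+L(x,a))$, and let $\hat a(x,p)$ be the minimizer. By Condition \ref{cond2}, the functions $h$ and $\hat a$ are Lipschitz in $p$ uniformly in $x$, and
\begin{equation}\label{convex}
a\cdot p+L(x,a)-h(x,p)\ge\tfrac\kappa2|a-\hat a(x,p)|^2,\qquad x\in D,\ a\in A.
\end{equation}

\subsubsection*{The second fundamental inequality}
Let $H^0=L_2(D)$, let $H^1$ be the subspace of $W^1_2(D)$ with zero trace, and let $H^2=W^2_2(D)\cap H^1$. For $\t\in(s,T]$, let ${\cal X}^k$ be the space of square integrable $\F_t$-progressive processes on $[s,\t]$ with values in $H^k$, and let ${\cal Y}^2={\cal X}^2\cap C([s,\t];L_2(\Omega;H^1))$. Put $\L u=\frac12{\rm tr}[(\sigma\sigma^\top+\b\b^\top)\nabla^2u]$, and let $\b_k$ be the columns of $\b$. Consider the problem
\begin{equation}\label{bspde}
d_tu+\Big(\L u+\sum_{k=1}^d\b_k\cdot\nabla\chi_k+\xi\Big)dt=\sum_{k=1}^d\chi_k\,dw_k(t),\qquad u|_{t=\t}=\Psi,\quad u|_{\p D}=0 .
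\end{equation}

\begin{lemma}\label{lem2FE} [Dokuchaev (2012), Du and Tang (2012)]
For $\xi\in{\cal X}^0$ and $\Psi\in L_2(\Omega,\F_\t;H^1)$, problem (\ref{bspde}) has a unique solution with $u\in{\cal Y}^2$, $\chi_k\in{\cal X}^1$. Its norm is at most $C$ times the norm of $(\xi,\Psi)$.
\end{lemma}

The first of these papers requires a strengthened coercivity condition. The second requires only the usual one, which is contained in Condition \ref{cond1}. The zero trace of $\chi_k$ is automatic once $u\in{\cal X}^2$ and the bracket $g$ in (\ref{bspde}) is in ${\cal X}^0$. Indeed, the Fourier coefficients in the eigenbasis of the Dirichlet Laplacian satisfy $\E\int|\chi^j|^2dt\le\E|\Psi^j|^2+2\E\int|u^jg^j|dt$, and it remains to multiply by the eigenvalues and sum.

\subsubsection*{Change of measure}
Given $\F_T$, the $B^i$ are still Wiener processes. Hence $\P^\a=\P$ on $\F_T$, and conditioning of $\X_t$ on $\F_t$ or on $\F_T$ gives the same result. By Girsanov's theorem, the relative entropy on $\G_t$ is
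\begin{equation}\label{entr}
\H_t(\P^\a|\P^{\a'})=\frac12\sum_i\E^\a\int_s^t|\sigma(S_r^i)^{-1}(\a^i_r-\a'^i_r)|^2dr .
\end{equation}
The same formula holds given $\F_T$. Thus, by Pinsker's inequality, the conditional laws $m_t,m'_t$ produced by two controls of one player with the same initial law satisfy
\begin{equation}\label{pinsker}
\|m_t-m'_t\|^2\le C\,\E^\a\Big\{\int_s^t|\a_r-\a'_r|^2dr\,\Big|\,\F_T\Big\}.
\end{equation}

\section{The main result: convergence of Nash equilibria}
We begin with the limit game.

\begin{theorem}\label{ThMFG}
For every $(s,\mu)$, there exists a unique equilibrium $m$. Its optimal control is $a(t,X_t)$, where $a=\hat a(\cdot,\nabla u)$, and where $u\in{\cal Y}^2$, $\chi_k\in{\cal X}^1$ solve (\ref{bspde}) with
$$
\t=T,\qquad\xi=h(\cdot,\nabla u)+F(\cdot,m_t),\qquad\Psi=G(\cdot,m_T).
$$
For all $\phi\in C^2(\bar D)$ vanishing on $\p D$,
\begin{equation}\label{forward}
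d\langle\phi,m_t\rangle=\langle\L\phi+a\cdot\nabla\phi,m_t\rangle dt+\sum_{k=1}^d\langle\b_k\cdot\nabla\phi,m_t\rangle dw_k(t).
\end{equation}
The function $U(s,x,\mu)=u(s,x)$ satisfies $U(s,\cdot,\cdot)\in\K(C)$, and $u(t,\cdot)=U(t,\cdot,m_t)$ a.s. for all $t\in[s,T]$.
\end{theorem}

Put $\e_N=\e_N(F)+\e_N(G)$.

\begin{theorem}\label{ThConv}
For every $N\ge2$, the game has a unique Nash equilibrium $\a$, up to null sets. Let $v^{N,i}(t,\x)$ be the equilibrium cost of player $i$ in the game started from $\x$ at time $t$. Then
\begin{equation}\label{conv1}
|v^{N,i}(t,\x)-U(t,x_i,m_\x)|\le C\e_N\qquad\forall\,t\in[0,T],\ \x\in\D^N,\ i\le N .
\end{equation}
Further, let $s=0$, let $m$ and $a$ correspond to the equilibrium from $(0,\E m_\eta)$, and put $\bar\a^i_t=a(t,X^i_t)$. Then
\begin{equation}\label{conv2}
\H_T(\P^\a|\P^{\bar\a})+\sum_{i=1}^N\E^\a\int_0^T|\a^i_t-a(t,X^i_t)|^2dt\le C(1+N\e_N^2).
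\end{equation}
\end{theorem}

\begin{remark}{\rm
Condition \ref{cond4} is used only in Lemma \ref{lemApr}. For small $T$, a single time step suffices in the proofs. Then existence and uniqueness of the equilibrium, as well as Theorem \ref{ThConv}, hold without monotonicity.}
\end{remark}

\subsubsection*{On the rate and on the regularity of $U$}
\begin{theorem}\label{ThSample}
We have $\e_N(\Gamma)\le\const N^{-1/2}$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma(x,m)=\Phi(x,\langle k(x,\cdot),m\rangle)$, where $k$ is a bounded Borel vector function and $\Phi$ is Lipschitz in the second argument uniformly in $x$;
\item[(b)] $\Gamma(x,m')-\Gamma(x,m)=\langle\Gamma'(x,m,\cdot),m'-m\rangle+O(\|m'-m\|^2)$ uniformly, where $\Gamma'$ is bounded and Borel.
\end{itemize}
\end{theorem}

Case (b) contains all costs with two bounded linear derivatives in $m$. Case (a) contains the monotone cost $F=k(x)\Phi(\langle k,m\rangle)$ with a nondecreasing Lipschitz $\Phi$; for $k\equiv1$ on $D$, it depends on the fraction of survivors. If $F$ and $G$ are of these types, the entropy in (\ref{conv2}) is bounded uniformly in $N$.

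\begin{example}{\rm
The order $N^{-1/2}$ in (\ref{conv1}) cannot be improved in case (a). Let $A=\{0\}$, $L=F=0$, $\b=0$. Take $x\in D$ and a nonzero $g\in C_0^\infty(D)$, $g\ge0$. Put $z=\E g(X^{0,x}_T)>0$ and $G(y,m)=g(y)(\langle g,m\rangle-z)^+$. Then $U(0,x,\delta_x)=0$. By symmetry and the central limit theorem,
$$
v^{N,i}(0,x,\dots,x)=\E\big[\langle g,m^N_T\rangle(\langle g,m^N_T\rangle-z)^+\big]\ge z\,\E(\langle g,m^N_T\rangle-z)^+\ge\const N^{-1/2}.
$$
We do not decide whether smooth costs give the order $N^{-1}$ for the values, as they do on the torus.}
\end{example}

The next theorem confirms the obstacle described in the Introduction.

\begin{theorem}\label{ThSing}
Let $D=(0,1)$, $d=1$, $\sigma=1$, and let $\b\ne0$ be a constant. Let $A=[-1,1]$, $L=1-\sqrt{1-a^2}$, $F=0$, and $G=g(x)\langle g,m\rangle$, where $g\in C_0^\infty(D)$ is nonnegative and nonzero. Then the derivative
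$$
K(x,y)=\frac{d}{d\lambda}\Big|_{\lambda=0+}U\big(0,x,\lambda\delta_y+(1-\lambda)\delta_\dagger\big)
$$
exists and vanishes on $\p(D\times D)$, and $K(x,x)/x^2\to\infty$ as $x\to0$. In particular, $K''_{xy}$ is unbounded.
\end{theorem}

\section{Some applications}\label{SecAppl}
In models of systemic risk, the quantities of interest are the fraction of defaulted players and the joint law of several default times. They are discontinuous functionals of the trajectories, but an entropy bound needs no continuity.

\begin{theorem}\label{ThAppl}
In the setting of (\ref{conv2}), for any Borel $\phi:\D\to[-1,1]$ and $t\le T$,
$$
\E^\a|\langle\phi,m^N_t-m_t\rangle|^2\le C(N^{-1}+\e_N^2).
$$
If the $\eta^i$ have the same law, then, for $k\le N$, the laws of $(w,X^1,\dots,X^k)$ under $\P^\a$ and $\P^{\bar\a}$ differ by at most $C\sqrt k\,(N^{-1/2}+\e_N)$ in total variation.
\end{theorem}

In particular, the fraction of players absorbed by time $t$ is close to $1-m_t(D)$. The exit times of $k$ players, observed up to $T$, are close in law to variables that are independent given $w$, with the survival function $m_t(D)$.

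The remaining sections contain the proofs.

\section{Auxiliary facts for backward equations}
\subsection{A coupling that preserves the common noise}
\begin{lemma}\label{lemCoup}
Let $X$ start from $x\in\D$ at time $s$, and let $x'\in\D$. There is a process $B'$, adapted to $(B,w)$, such that $(B',w)$ is a Wiener process and the process $X'$ driven by $(B',w)$ from $x'$ has the following properties. After the first time $\zeta$ at which $X=X'$, these processes coincide, and $dB'=dB$ if $X_\zeta\ne\dagger$. For $s<t\le T$ and $\g\in(0,1]$,
\begin{equation}\label{coup}
\P(\zeta>t)\le C\r(x,x')(t-s)^{-1/2},\qquad\E\r(X_t,X'_t)^\g\le C\r(x,x')(t-s)^{(\g-1)/2}.
\end{equation}
\end{lemma}

{\it Proof.} Let $s=0$. Consider a continuous process $R\ge0$ that is stopped at zero. Suppose that, until it leaves an interval $(0,c)$, it is an Ito process with drift at most $C$ and with $d\langle R\rangle\ge c\,dt$. We claim that
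\begin{equation}\label{oneD}
\P(R_t>0)\le CR_0t^{-1/2},\qquad\E\min(R_\iota,1)\le CR_0
\end{equation}
for $t\le T$ and for stopping times $\iota\le T$. For all $\ell$ up to some $\ell_0>0$, the process $R(2\ell-R)$ has drift at most $-c/2$ until the exit time $\iota_\ell$ of $R$ from $(0,\ell)$. If $R_0<\ell$, this gives
$$
\E\iota_\ell\le C\ell R_0,\qquad\P(R_{\iota_\ell}=\ell)\le2R_0/\ell,\qquad\E R_{\iota\wedge\iota_\ell}\le2R_0 .
$$
Take $\ell=\ell_0\sqrt{t/T}$ for the first bound in (\ref{oneD}) and $\ell=\ell_0$ for the second. For $R_0\ge\ell$, the bounds are trivial.

The distance to $\p D$ is of class $C^2$ near $\p D$. Hence (\ref{oneD}) gives
\begin{equation}\label{one}
\P(X_t\ne\dagger)\le C\r(x,\dagger)t^{-1/2},\qquad\E\r(X_t,\dagger)\le C\r(x,\dagger).
\end{equation}

Until $S$ and $S'$ meet, put $dB'=(I-2ee^\top)dB$, where $e$ is the unit vector in the direction of $\sigma(S')^{-1}(S-S')$. Afterwards put $dB'=dB$. The coefficients are locally Lipschitz off the diagonal, so $(S,S')$ is a strong solution. Before the meeting,
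$$
d(S-S')=\frac{2(S-S')\,e^\top dB}{|\sigma(S')^{-1}(S-S')|}+[\sigma(S)-\sigma(S')]dB+[\b(S)-\b(S')]dw .
$$
The first term is parallel to $S-S'$ and nondegenerate, and the other coefficients are $O(|S-S'|)$. Thus (\ref{oneD}) applies to $R=|S-S'|$.

We prove the first bound in (\ref{coup}) and the second one for $\g=1$; the other values of $\g$ follow by H\"older's inequality. If $\r(x,x')=\r(x,\dagger)+\r(x',\dagger)$, then (\ref{one}) suffices. Otherwise $\r(x,x')=R_0$. Let $\iota$ be the first time at which one of the two processes is absorbed. At this time, the other one is within the distance $R_\iota$ from $\p D$. By (\ref{one}) and the strong Markov property,
$$
\P(\zeta>t)\le\P(R_{t/2}>0)+Ct^{-1/2}\E R_{\iota\wedge(t/2)},\qquad\E\r(X_t,X'_t)\le C\,\E R_{\iota\wedge t}.
$$
Up to time $\iota$, $R$ is bounded by the diameter of $D$, so (\ref{oneD}) completes the proof. $\Box$

\subsection{Backward equations and first exit times}
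Let $\Psi$ be an $\F_\t$-measurable random function on $D$ with bounded $[\Psi]_1$. Let $\xi$ be a bounded $\F_t$-progressive field on $[s,\t]\times D$. Put
\begin{equation}\label{rep}
u(t,x)=\E\Big\{\Psi(X^{t,x}_\t)+\int_t^\t\xi(r,X^{t,x}_r)\,dr\,\Big|\,\F_t\Big\}.
\end{equation}
The conditional expectation is taken as the integral over $B$ and over the increments of $w$ after $t$. Note that $u(s,\cdot)$ is not random.

\begin{lemma}\label{lemRep}
The field $u$ is a version of the solution given by Lemma \ref{lem2FE}. For $\g\in(0,1]$,
\begin{equation}\label{grad}
[u(t)]_1\le C(\t-t)^{(\g-1)/2}\big\|[\Psi]_\g\big\|_\infty+C\int_t^\t\frac{\|\xi(r)\|_\infty}{\sqrt{r-t}}\,dr\quad\hbox{a.s.}
\end{equation}
For any initial law, there is a square integrable process $Z^0$ such that
\begin{equation}\label{ito}
du(t,X_t)=-\xi(t,X_t)\,dt+\nabla u(t,X_t)\cdot dM_t+Z^0_t\,dw(t).
\end{equation}
\end{lemma}

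{\it Proof.} Let $\nu_t$ be the restriction to $D$ of the conditional law of $X_t$ given $\F_T$. Two copies of $S$ with the same $w$ and independent $(\eta,B)$ form a uniformly elliptic diffusion in $\R^{2n}$ with bounded Lipschitz coefficients. Its transition density has a Gaussian upper bound (Ladyzhenskaya {\it et al} (1968), Chapter IV). Hence $\E(\nu_t\otimes\nu_t)\{|x-y|\le\e\}\le\const\e^n$, so the mollifications of $\nu_t$ are bounded in $L_2(\Omega\times\R^n)$. It follows that $\nu_t$ has a density, and that
\begin{equation}\label{dens}
\E|g(X_t)|\le\const\|g\|_{L_2(\Omega\times D)}
\end{equation}
for $\F_T$-measurable random functions $g$ on $D$. The constant is uniform for $t$ away from the starting time. It is uniform for all $t$ if the initial law is uniform on $D$.

In particular, null sets for $\xi$ do not affect (\ref{rep}). The coupling of Lemma \ref{lemCoup} leaves $w$, and hence $\Psi$ and $\xi$, unchanged. Therefore (\ref{coup}) gives (\ref{grad}). By the Markov property, $Q_t=u(t,X_t)+\int_s^t\xi(r,X_r)dr$ is a bounded martingale, so it is a stochastic integral with respect to $(M,w)$.

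Let $(\tilde u,\chi)$ solve (\ref{bspde}). Let $\Pi_j$ be the projection on the first $j$ eigenfunctions of the Dirichlet Laplacian, and let $u_j=\Pi_j\tilde u$. The eigenfunctions belong to $C^2(\bar D)$ and vanish on $\p D$. Hence the ordinary product rule gives
$$
du_j(t,X_t)=-\xi_j(t,X_t)dt+\nabla u_j(t,X_t)\cdot dM_t+Z^{0,j}_tdw(t)
$$
with square integrable integrands, where
$$
\xi_j=\Pi_j\Big(\L\tilde u+\sum_k\b_k\cdot\nabla\chi_k+\xi\Big)-\L\Pi_j\tilde u-\sum_k\b_k\cdot\nabla\Pi_j\chi_k .
$$
The projections converge strongly to the identity in $H^0$, $H^1$ and $H^2$. Since $\tilde u\in{\cal X}^2$ and $\chi_k\in{\cal X}^1$, we obtain $\xi_j\to\xi$ in ${\cal X}^0$.

Start $X$ at a time $t$ with the uniform law and pass to the limit by (\ref{dens}). This gives $\tilde u(t)=u(t)$ a.e. Now take any initial law at time $s$, and let $s'>s$. By (\ref{dens}), the martingale parts of $u_j(t,X_t)$ on $[s',\t]$ converge in $L_1$ to $Q_t-Q_{s'}$. These martingales are continuous, so the quadratic variations of the differences tend to zero in probability. Also $\nabla u_j(t,X_t)\to\nabla u(t,X_t)$ in $L_1$ on $[s',\t]$. This identifies the integrand of $dM$ in (\ref{ito}). $\Box$

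\begin{lemma}\label{lemHJ}
Let $m$ be a flow on $[s,\t]$, and let $\Gamma\in\K(\Lambda)$. There is a unique field $u$ with bounded $[u]_1$ that satisfies (\ref{rep}) with $\Psi=\Gamma(\cdot,m_\t)$ and $\xi=h(\cdot,\nabla u)+F(\cdot,m)$. We have $[u(t)]_1\le C(1+\Lambda)$. For two flows,
\begin{equation}\label{diff}
[u(t)-u'(t)]_1\le C(1+\Lambda)(\t-t)^{-1/4}\,{\bf d}(m,m'),\qquad{\bf d}(m,m')=\sup_r\mathop{\rm ess\,sup}_\omega\|m_r-m'_r\| .
\end{equation}
Let $a=\hat a(\cdot,\nabla u)$. In the game on $[s,\t]$ with terminal cost $\Gamma$ and with any initial law $\mu$,
\begin{equation}\label{verif}
J(\a,m)\ge\langle u(s),\mu\rangle+\frac\kappa2\,\E^\a\int_s^\t|\a_t-a(t,X_t)|^2dt,
\end{equation}
with equality for $\a_t=a(t,X_t)$.
\end{lemma}

{\it Proof.} By (\ref{grad}), the map defined by the right-hand side of (\ref{rep}) has Lipschitz constant $C\lambda^{-1/2}$ in the norm $\sup_te^{-\lambda(\t-t)}\|[u(t)]_1\|_\infty$. It is a contraction for large $\lambda$. The two bounds follow from (\ref{grad}), with $\g=1$ and $\g=1/2$, and from the Gronwall lemma for singular kernels (Henry (1981), Lemma 7.1.1). By (\ref{ito}),
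$$
J(\a,m)=\langle u(s),\mu\rangle+\E^\a\int_s^\t\big(\a\cdot\nabla u+L(\cdot,\a)-h(\cdot,\nabla u)\big)(t,X_t)\,dt,
$$
and (\ref{verif}) follows from (\ref{convex}). $\Box$

\subsection{A gradient estimate that does not depend on $N$}
Now let $\Psi$ and $\xi(r)$ be nonrandom functions on $\D^N$, with $[\Psi]_{1/4}<\infty$ and $\|\xi(r)\|_\infty\le\const(\t-r)^{-3/8}$. We say that $f$ {\it has terminal value $\Psi$ and free term $\xi$} if
\begin{equation}\label{repN}
f(t,\x)=\E\Big[\Psi(\X^{t,\x}_\t)+\int_t^\t\xi(r,\X^{t,\x}_r)\,dr\Big].
\end{equation}
The law of $\X_r^{t,\x}$ does not charge null sets for $r>t$. Coupling one component, we see that $f$ satisfies (\ref{grad}) with $\g=1/4$. Together with the Markov property, this shows that $f$ is continuous for $t<\t$.

Fix the set of components that equal $\dagger$. In any small cylinder in the remaining variables, $f$ is the probabilistic solution of a uniformly parabolic Dirichlet problem with a bounded free term. Hence it belongs locally to $W^{1,2}_p$ for all $p<\infty$ (Ladyzhenskaya {\it et al} (1968), Chapter IV). Between consecutive absorptions, the Ito formula for such functions (Krylov (1980), Section 2.10) identifies the integrands of the martingale $f(t,\X_t)+\int\xi\,dr$. We obtain
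\begin{equation}\label{itoN}
df(t,\X_t)=-\xi(t,\X_t)\,dt+\sum_j\nabla_jf(t,\X_t)\cdot dM^j_t+Z^0_t\,dw(t).
\end{equation}

\begin{lemma}\label{lemUniv}
Let $f$ have terminal value $\Psi$ and free term $\sum_jb_j\cdot\nabla_jf+g$. Assume that $|b_j|\le\max_{a\in A}|a|$ and that $\|\Delta_lb_j(r)\|_\infty\le q(r)/N$ for $l\ne j$. Then
$$
[f(t)]_1\le C(\t-t)^{-3/8}[\Psi]_{1/4}+C\int_t^\t\frac{\|g(r)\|_\infty+(1+q(r))[f(r)]_1}{\sqrt{r-t}}\,dr .
$$
\end{lemma}

{\it Proof.} Let $\x,\x'$ differ only in the $l$th component. Start $\X,\X'$ from these points at time $t$. Let their $l$th components be coupled as in Lemma \ref{lemCoup}, and let the other components be identical. Change the measure so that $M^j$ acquires the drift $b_j(r,\X_r)$ for each $j\ne l$. Then $(B^l,w)$ remains a Wiener process, so (\ref{coup}) still holds.

Put $\psi=g+b_l\cdot\nabla_lf$. By (\ref{itoN}), the bounded process $f(r,\X_r)-f(r,\X'_r)$ has, under the new measure, the drift
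$$
\psi(r,\X'_r)-\psi(r,\X_r)-\sum_{j\ne l}\big(b_j(r,\X_r)-b_j(r,\X'_r)\big)\cdot\nabla_jf(r,\X'_r).
$$
It vanishes after $\zeta$. Since $\pi_l\X=\pi_l\X'$, each difference in the sum is at most $2q(r)/N$. Thus, before $\zeta$, the drift is bounded by $2\|g(r)\|_\infty+C(1+q(r))[f(r)]_1$. Take the expectation and use (\ref{coup}) with $\g=1/4$. $\Box$

\section{The proof of Theorem \ref{ThMFG}}
\begin{lemma}\label{lemLoc}
Let $\Gamma\in\K(\Lambda)$ and $\t-s\le c(1+\Lambda)^{-4}$. Then the limit game on $[s,\t]$ with terminal cost $\Gamma$ has a unique equilibrium for each $\mu$. The pair $(m,u)$ can be chosen jointly measurable in $\mu$ and the other variables.
\end{lemma}

{\it Proof.} By (\ref{verif}), the equilibria are the fixed points of the map that sends a flow $m$ to the conditional law generated by the feedback $\hat a(\cdot,\nabla u)$. The metric ${\bf d}$ is complete. By (\ref{pinsker}) and (\ref{diff}), the map has Lipschitz constant $C(1+\Lambda)(\t-s)^{1/4}$, which is less than one for a suitable $c$. The iterates that start from the constant flow $\mu$ have versions measurable in $\mu$, and so does their limit. $\Box$

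\begin{lemma}\label{lemApr}
Assume that, for a given $s$, an equilibrium on $[s,T]$ exists for every $\mu$. Then it is unique, and $U(s,\cdot,\cdot)$ satisfies (i)--(iii) of Definition \ref{defK} with a constant $\Lambda_*$ that depends only on ${\cal P}$.
\end{lemma}

{\it Proof.} Property (i) is contained in Lemma \ref{lemHJ}. Let $(m,u,a)$ and $(m',u',a')$ be equilibria from $\mu$ and $\mu'$. Put
$$
\bar u=u-u',\qquad I=\E\int_s^T\langle|a-a'|^2,m_t\rangle dt,\qquad\Theta^2=\sup_t\E\|m_t-m'_t\|^2 .
$$
We use the argument of Lasry and Lions (2007). Apply (\ref{verif}) to the feedback $a$ with the initial law $\mu$, and to the feedback $a'$ with the initial law $\mu'$:
$$
J(a,m')-J(a,m)\ge-\langle\bar u(s),\mu\rangle+\tfrac\kappa2I,\qquad J(a',m)-J(a',m')\ge\langle\bar u(s),\mu'\rangle .
$$
By Condition \ref{cond4}, the sum of the left-hand sides is nonpositive. Hence
\begin{equation}\label{LL}
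I\le C\langle\bar u(s),\mu-\mu'\rangle .
\end{equation}

Let $\nu^y_t$ be the conditional law generated by the feedback $a'$ from the point $y$, and let $\hat m_t=\int\nu^y_t\mu(dy)$. By (\ref{pinsker}),
\begin{equation}\label{split}
\E\|m_t-\hat m_t\|^2\le CI,\qquad\hat m_t-m'_t=\int\nu^y_t\,(\mu-\mu')(dy).
\end{equation}
Therefore $\Theta^2\le CI+2\|\mu-\mu'\|^2$.

The field $\bar u$ has the form (\ref{rep}), with a free term $g$ such that $|g|\le C|\nabla\bar u|+C\|m_t-m'_t\|$. Apply Ito's formula to $\bar u(t,X_t)^2$ and use (\ref{ito}) and the Gronwall lemma. This gives $\E\int_s^T|\nabla\bar u(t,X_t)|^2dt\le C\Theta^2$ for any starting point, and hence $\E\int_s^T|g(t,X_t)|^2dt\le C\Theta^2$. For the coupled processes from $x$ and $x'$, the Cauchy--Schwarz inequality and (\ref{coup}) give
\begin{align*}
|\bar u(s,x)-\bar u(s,x')|&\le C\,\E\big[\|m_T-m'_T\|\,\r(X_T,X'_T)^{1/2}\big]+\E\int_s^{\zeta\wedge T}\big(|g(t,X_t)|+|g(t,X'_t)|\big)dt\\
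&\le C\Theta\,\r(x,x')^{1/2}.
\end{align*}
Then (\ref{LL}) gives $I\le C\Theta\|\mu-\mu'\|$, and so
\begin{equation}\label{half}
\Theta+[\bar u(s)]_{1/2}\le C\|\mu-\mu'\| .
\end{equation}
This proves uniqueness and (ii).

Let $\mu-\mu'=\lambda(\delta_y-\delta_{y'})$ and $\r=\r(y,y')$. By (\ref{LL}) and (\ref{half}), $I\le C\lambda^2\r^{1/2}$. Couple the processes from $y$ and $y'$, and let ${\cal E},{\cal E}'$ be the Girsanov densities of the feedback $a'$ along them. They have bounded second moments, and their logarithms have the same increments after $\zeta$. Hence
$$
\E|{\cal E}-{\cal E}'|\le\E\big[({\cal E}+{\cal E}')|\log{\cal E}-\log{\cal E}'|\big]\le C\big(\E(\zeta\wedge T-s)\big)^{1/2}\le C\r^{1/2}.
$$
We have $\langle\phi,\nu^y_t-\nu^{y'}_t\rangle=\E\{{\cal E}\phi(X_t)-{\cal E}'\phi(X'_t)|\F_T\}$. By (\ref{coup}) and the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{nu}
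\E\|\nu^y_t-\nu^{y'}_t\|\le C\r^{1/2}(t-s)^{-1/4},\qquad\E\|\nu^y_T-\nu^{y'}_T\|_{-1/4}\le C\r^{1/4}.
\end{equation}
By (\ref{verif}), $u(s,x)$ and $u'(s,x)$ are the minimal costs from $x$ against $m$ and $m'$. No control changes the law of $w$. Thus Condition \ref{cond3}, (\ref{split}) and (\ref{nu}) give
$$
|\bar u(s,x)|\le C\int_s^T\E\|m_t-m'_t\|dt+C\,\E\|m_T-m'_T\|_{-1/4}\le C\sqrt I+C\lambda\r^{1/4}\le C\lambda\r^{1/4}.
$$
This is (iii). $\Box$

\vspace{3mm}
We can now prove the theorem. Enlarge $\Lambda_*$ so that $G\in\K(\Lambda_*)$. Suppose that equilibria from time $\t$ exist for all initial laws and depend measurably on them; this is true for $\t=T$. By Lemma \ref{lemApr}, $U(\t,\cdot,\cdot)\in\K(\Lambda_*)$. For $\t-s\le c(1+\Lambda_*)^{-4}$, Lemma \ref{lemLoc} gives an equilibrium on $[s,\t]$ with the terminal cost $U(\t,\cdot,\cdot)$. Continue it by the equilibrium from $(\t,m_\t)$, driven by the increments of $w$ after $\t$.

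The two fields $u$ agree at time $\t$. By the Markov property, the joined field satisfies (\ref{rep}) on $[s,T]$. Given $\F_T$, the state $X_\t$ has the law $m_\t$ and is independent of the later increments of $B$, so the joined flow is the conditional law generated by the joined feedback. We have obtained an equilibrium from $(s,\mu)$, measurable in $\mu$.

The length of the step does not depend on $\t$, so every $s$ is reached. Any given $t$ can be made an endpoint of a step, and then $u(t,\cdot)=U(t,\cdot,m_t)$ by uniqueness. The statement on (\ref{bspde}) follows from Lemma \ref{lemRep}. Finally, apply Ito's formula to the product of $\phi(X_t)$ and the density process of $\P^\a$, and condition on $\F_T$. This gives (\ref{forward}) and completes the proof of Theorem \ref{ThMFG}. $\Box$

\section{The proof of Theorem \ref{ThConv}}
Let $\Gamma\in\K(\Lambda_*)$. We say that $v=(v^1,\dots,v^N)$ solves the {\it Nash system} with terminal cost $\Gamma$ at time $\t$ if each $v^i$ has terminal value $\Gamma^i(\x)=\Gamma(x_i,m_\x)$ and free term
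\begin{equation}\label{Nash}
h(x_i,\nabla_iv^i)+\sum_{j\ne i}b_j\cdot\nabla_jv^i+F(x_i,m_\x),\qquad b_j=\hat a(x_j,\nabla_jv^j).
\end{equation}

\begin{lemma}\label{lemInfl}
The Nash system has a solution on $[0,\t]$ such that $[v^i(t)]_1\le C_N(\t-t)^{-3/8}$, where $C_N$ depends on $N$. There is $T_*>0$, depending only on ${\cal P}$, such that
\begin{equation}\label{infl}
\|\nabla_jv^i(t)\|_\infty+\|\Delta_jb_i(t)\|_\infty\le\frac CN(\t-t)^{-3/8},\qquad j\ne i,\quad0<\t-t\le T_* .
\end{equation}
\end{lemma}

{\it Proof.} Iterate (\ref{repN}), starting from zero. Expression (\ref{Nash}) has linear growth in the gradients. By (\ref{grad}) and the singular Gronwall lemma, all iterates satisfy the stated bound with one $C_N$. Further, (\ref{Nash}) has local Lipschitz constant $C_N(1+|\nabla v|)$. Hence the seminorms $\lambda_k(t)$ of the consecutive differences satisfy
$$
\lambda_{k+1}(t)\le C_N\int_t^\t(\t-r)^{-3/8}(r-t)^{-1/2}\lambda_k(r)\,dr .
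$$
Thus $\lambda_k(t)\le A_k(\t-t)^{(k-3)/8}$, where $A_{k+1}/A_k=C_N{\rm B}(\frac14+\frac k8,\frac12)\to0$ and ${\rm B}$ is the beta function. The iterates converge to a solution.

Put $q(t)=N\max_{k\ne i}[\Delta_kv^i(t)]_1$. Since $\nabla_kv^i=\nabla_k\Delta_kv^i$ and $\hat a$ is Lipschitz,
\begin{equation}\label{q}
\|\nabla_kv^i\|_\infty\le q/N,\qquad\|\Delta_kb_i\|_\infty\le Cq/N,\qquad k\ne i .
\end{equation}
The map $\pi_k$ commutes with the uncontrolled dynamics. Hence $f=\Delta_kv^i$ has terminal value $\Delta_k\Gamma^i$ and free term $\sum_{j\ne i}b_j\cdot\nabla_jf+g$, where
$$
g=\sum_{j\ne i,k}\Delta_kb_j\cdot(\nabla_jv^i)\circ\pi_k+\Delta_k\big[h(x_i,\nabla_iv^i)+F(x_i,m_\x)\big].
$$
By (\ref{q}), $\|g\|_\infty\le C(1+q^2)/N$.

Next, $[\Delta_k\Gamma^i]_{1/4}\le C/N$. Indeed, $\Delta_k\Gamma^i=\Gamma(x_i,m_\x)-\Gamma(x_i,m_{\pi_k\x})$. A change of the first argument is controlled by Definition \ref{defK}(ii), since $\|m_\x-m_{\pi_k\x}\|\le2/N$. A displacement of one atom in either measure is controlled by Definition \ref{defK}(iii) with $\lambda=1/N$.

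Lemma \ref{lemUniv}, with $b_i$ replaced by zero, now gives
$$
(\t-t)^{3/8}q(t)\le y(t):=C_1+C_1(\t-t)^{3/8}\int_t^\t\frac{1+q(r)^2}{\sqrt{r-t}}\,dr,
$$
where $C_1$ depends only on ${\cal P}$. By the first part of the proof, $y$ is continuous for $t<\t$ and tends to $C_1$ as $t\to\t$. If $y\le2C_1$ on $(t,\t)$, then $y(t)\le C_1+C(\t-t)^{1/8}$. This is less than $2C_1$ when $\t-t\le T_*$, for a suitable $T_*$. By continuity, $y\le2C_1$ for all such $t$, and (\ref{infl}) follows from (\ref{q}). $\Box$

\vspace{3mm}
Consider bounded processes $Y^i$ and square integrable processes $Z^{ij},e^i$ such that
\begin{equation}\label{sys}
\begin{split}
dY^i_t={}&-\Big(h(X^i_t,Z^{ii}_t)+\sum_{j\ne i}\a^j_t\cdot Z^{ij}_t+F(X^i_t,m^N_t)+e^i_t\Big)dt\\
&+\sum_{j=1}^NZ^{ij}_t\cdot dM^j_t+Z^{i0}_tdw(t),\qquad\a^j_t=\hat a(X^j_t,Z^{jj}_t).
\end{split}
\end{equation}
By (\ref{itoN}), a solution of the Nash system gives such processes, with $Y^i_t=v^i(t,\X_t)$ and $e^i=0$.

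\begin{lemma}\label{lemStab}
Let (\ref{sys}) hold on an interval $[t,\t]\subset[s,T]$. Let $v$ solve the Nash system there, with $\|\nabla_jv^i(r)\|_\infty\le q(r)/N$ for $j\ne i$. Then
\begin{multline*}
\max_i\E^\a\Big[|Y^i_t-v^i(t,\X_t)|^2+\int_t^\t|\a^i_r-b_i(r,\X_r)|^2dr\Big]\\
\le Ce^{C\int_t^\t q^2dr}\max_i\E^\a\Big[|Y^i_\t-v^i(\t,\X_\t)|^2+\int_t^\t|e^i_r|^2dr\Big].
\end{multline*}
\end{lemma}

{\it Proof.} Put $y^i=Y^i-v^i(\cdot,\X)$ and $z^i=Z^{ii}-\nabla_iv^i(\cdot,\X)$. Then $|\a^i-b_i|\le C|z^i|$. Under $\P^\a$, the drift of $y^i$ is
$$
-e^i-h(X^i,Z^{ii})+h(X^i,\nabla_iv^i)+\a^i\cdot z^i-\sum_{j\ne i}(\a^j-b_j)\cdot\nabla_jv^i .
$$
Its modulus is at most $|e^i|+C|z^i|+CqN^{-1}\sum_j|z^j|$. Also $d\langle y^i\rangle\ge c|z^i|^2dr$. Let $y(r)=\max_i\E^\a|y^i_r|^2$ and $z(r)=\max_i\E^\a\int_r^\t|z^i|^2$, and let $R$ be the maximum on the right-hand side of the statement. Ito's formula for $|y^i|^2$ and Young's inequality give
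$$
\max\big(y(r),cz(r)\big)\le R+\frac c2z(r)+C\int_r^\t(1+q^2)\,y\,dr' .
$$
Absorb the term with $z(r)$ and apply the Gronwall lemma. $\Box$

\vspace{3mm}
{\it Step 1: existence and uniqueness.} Let $\a$ be any profile, and fix $i$. Regard the $i$th equation in (\ref{sys}), with $e^i=0$ and with the given $\a^j$, $j\ne i$, as an equation for $(Y^i,Z^{i\cdot})$ with the terminal value $G(X^i_T,m^N_T)$. It has Lipschitz coefficients, so it has a unique solution (Pardoux and Peng (1990)), and $Y^i$ is bounded. If a profile $\tilde\a$ differs from $\a$ only in the $i$th component, then
$$
J^i(\tilde\a)=\E Y^i_s+\E^{\tilde\a}\int_s^T\big(\tilde\a^i\cdot Z^{ii}+L(X^i,\tilde\a^i)-h(X^i,Z^{ii})\big)dt .
$$
By (\ref{convex}), $\a$ is a Nash equilibrium if and only if $\a^i=\hat a(X^i,Z^{ii})$ for all $i$, that is, if and only if (\ref{sys}) holds. Hence the solution $v^N$ of the Nash system with terminal cost $G$ at time $T$ gives an equilibrium, and $v^{N,i}$ is the equilibrium cost. Lemma \ref{lemStab} with $q=NC_N(T-r)^{-3/8}$ shows that there is no other equilibrium.

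\vspace{2mm}
{\it Step 2: restarted systems.} Fix a partition $0=t_0<\dots<t_{k_0}=T$ with steps at most $T_*$; it does not depend on $N$. Let $v_k$ solve the Nash system on $[t_{k-1},t_k]$ with the terminal cost $U_k=U(t_k,\cdot,\cdot)\in\K(\Lambda_*)$. From now on, $b_i$ denotes the feedback of $v_k$ on $[t_{k-1},t_k)$, and $q(r)=C(t_k-r)^{-3/8}$ there, with $C$ from (\ref{infl}). Then $\int_0^Tq^2dr\le C$.

Start the players at a time $s\le t_k$ from independent states $\eta^i$. Let $(m,u,a)$ be the equilibrium from $(s,\E m_\eta)$. By (\ref{ito}), the processes $Y^i_r=u(r,X^i_r)$ satisfy (\ref{sys}) with
$$
\a^i_r=\bar\a^i_r:=a(r,X^i_r),\qquad e^i_r=F(X^i_r,m_r)-F(X^i_r,m^N_r).
$$
The density of $\P^{\bar\a}$ is a product over the players. Hence, under this measure and given $\F_T$, the states $X^i_r$ are independent. Their laws are linear in the initial laws, so the average of these laws is $m_r$. Also $Y^i_{t_k}=U_k(X^i_{t_k},m_{t_k})$. By Lemma \ref{lemStab}, for $\max(s,t_{k-1})\le t\le t_k$,
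\begin{equation}\label{step2}
\E^{\bar\a}\Big[|u(t,X^i_t)-v^i_k(t,\X_t)|^2+\int_t^{t_k}|\bar\a^i_r-b_i(r,\X_r)|^2dr\Big]\le C\big(\e_N(F)+\e_N(U_k)\big)^2 .
\end{equation}

Take $t=s\in[t_{k-1},t_k]$. For a nonrandom $\eta=\x$, we obtain
\begin{equation}\label{sup}
|U(t,x_i,m_\x)-v^i_k(t,\x)|\le C\big(\e_N(F)+\e_N(U_k)\big).
\end{equation}
For a random $\eta$, (\ref{step2}) bounds $U(t,\eta^i,\E m_\eta)-v^i_k(t,\eta)$ in $L_2$ by the same quantity. Combining the two bounds at $t=t_{k-1}$ gives $\e_N(U_{k-1})\le C(\e_N(F)+\e_N(U_k))$. Since $U_{k_0}=G$, it follows that
\begin{equation}\label{sample}
\e_N(U_k)\le C\e_N,\qquad k=0,\dots,k_0 .
\end{equation}

\vspace{2mm}
{\it Step 3: the values.} Let $R_k=\sup_{i,\x}|v^{N,i}(t_k,\x)-U_k(x_i,m_\x)|$, so that $R_{k_0}=0$. For $t\in[t_{k-1},t_k]$, apply Lemma \ref{lemStab} to $v_k$ and to the Nash equilibrium started from $(t,\x)$. It gives $|v^{N,i}(t,\x)-v^i_k(t,\x)|\le CR_k$. By (\ref{sup}) and (\ref{sample}),
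$$
|v^{N,i}(t,\x)-U(t,x_i,m_\x)|\le CR_k+C\e_N .
$$
Backward induction in $k$ proves (\ref{conv1}).

Now let $s=0$, and let $\a$ be the Nash equilibrium. Apply Lemma \ref{lemStab} to $\a$ on each interval of the partition, and use (\ref{step2}) and (\ref{sample}) for $\bar\a$. For every $i$, we obtain
\begin{equation}\label{both}
\E^\a\int_0^T|\a^i_r-b_i(r,\X_r)|^2dr+\E^{\bar\a}\int_0^T|\bar\a^i_r-b_i(r,\X_r)|^2dr\le C\e_N^2 .
\end{equation}

\vspace{2mm}
{\it Step 4: the entropy.} It remains to transfer the second bound in (\ref{both}) to the measure $\P^\a$. Write $\H_r=\H_r(\P^\a|\P^{\bar\a})$, and recall that
\begin{equation}\label{DV}
\E^\a\Xi\le\H_r+\log\E^{\bar\a}e^\Xi
\end{equation}
for bounded $\G_r$-measurable $\Xi$. For $r>0$, put
$$
\phi_i=|b_i(r,\X_r)-a(r,X^i_r)|,\qquad\bar\phi_i=\E^{\bar\a}\{\phi_i\,|\,\F_r,X^i_r\}.
$$
Under $\P^{\bar\a}$ and given $\F_r$, the states are independent, and their laws do not charge null sets. By (\ref{infl}), resampling one state $X^j_r$, $j\ne i$, changes $\phi_i$ by at most $2q(r)/N$ a.s. The bounded differences inequality (McDiarmid (1989)) gives $\E^{\bar\a}\exp(cN|\phi_i-\bar\phi_i|^2/q(r)^2)\le2$. By (\ref{DV}),
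$$
\sum_i\E^\a|\phi_i-\bar\phi_i|^2\le Cq(r)^2(1+\H_r).
$$
The variables $\bar\phi_i$ are bounded by $C$ and are independent given $\F_r$. Hence $\E^{\bar\a}e^\Xi=1$ for
$$
\Xi=\sum_i\Big(\bar\phi_i^2-\log\E^{\bar\a}\{e^{\bar\phi_i^2}|\F_r\}\Big).
$$
Each logarithm is at most $C\,\E^{\bar\a}\{\phi_i^2|\F_r\}$, and the two measures agree on $\F_r$. Thus (\ref{DV}) gives
$$
\sum_i\E^\a\bar\phi_i^2\le\H_r+C\sum_i\E^{\bar\a}\phi_i^2 .
$$
Insert these bounds in (\ref{entr}), using $|\a^i-\bar\a^i|\le|\a^i-b_i|+\phi_i$ and (\ref{both}):
$$
\H_t\le CN\e_N^2+C\int_0^t(1+q(r)^2)(1+\H_r)\,dr .
$$
The Gronwall lemma bounds $\H_T$. By (\ref{entr}), the sum in (\ref{conv2}) is at most $C\H_T$. This completes the proof of Theorem \ref{ThConv}. $\Box$

\section{The proof of Theorems \ref{ThSample}--\ref{ThSing} and \ref{ThAppl}}
{\it Proof of Theorem \ref{ThSample}.} Let $\mu_j$ be the law of $\eta^j$. In case (a), the variables $\langle k(\eta^1,\cdot),\delta_{\eta^j}-\mu_j\rangle$ are bounded. For $j\ge2$, they are independent and centered given $\eta^1$. This gives the bound.

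In case (b), we follow Jourdain and Tse (2021). Put $m^k=N^{-1}(\sum_{j\le k}\delta_{\eta^j}+\sum_{j>k}\mu_j)$. Then
$$
\Gamma(\eta^1,m^k)-\Gamma(\eta^1,m^{k-1})=N^{-1}\langle\Gamma'(\eta^1,m^{k-1},\cdot),\delta_{\eta^k}-\mu_k\rangle+O(N^{-2}).
$$
The leading terms are $O(N^{-1})$, and they are martingale differences for $k\ge2$. Summation over $k$ completes the proof. $\Box$

\vspace{3mm}
{\it Proof of Theorem \ref{ThSing}.} Here $h(p)=1-\sqrt{1+p^2}$ and $|\hat a(p)|\le|p|$. For $\mu=\lambda\delta_y+(1-\lambda)\delta_\dagger$, we have $[G(\cdot,m_T)]_1=O(\lambda)$. By (\ref{grad}) and the Gronwall lemma, $\nabla u=O(\lambda)$. Hence $h(\nabla u)=O(\lambda^2)$ and $a=O(\lambda)$. By (\ref{pinsker}), $\langle g,m_T\rangle=\lambda\E\{g(X^{0,y}_T)|\F_T\}+O(\lambda^2)$. Then (\ref{rep}) gives
$$
U(0,x,\mu)=\lambda K(x,y)+O(\lambda^2),\qquad K(x,y)=\E\big[g(X^1_T)g(X^2_T)\big],
$$
where the two uncontrolled players start from $x$ and $y$.

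A linear change of variables turns $(S^1,S^2)$ into a standard planar Wiener process. It turns the square into a parallelogram whose angle at the origin is
$$
\vartheta=\arccos\Big(-\frac{\b^2}{1+\b^2}\Big)\in\Big(\frac\pi2,\pi\Big).
$$
Thus $K$ is a solution of the Dirichlet problem for the heat equation in the parallelogram, and it vanishes on the boundary. Let $\psi>0$ be the first Dirichlet eigenfunction. In a bounded Lipschitz domain, the Dirichlet heat kernel at time $T$ is bounded below by a positive multiple of $\psi\otimes\psi$ (Davies and Simon (1984)). Hence $K\ge\const\psi$.

In polar coordinates at the origin, the function $\Phi=r^{\pi/\vartheta}\sin(\pi\varphi/\vartheta)$ is harmonic and vanishes on the two sides. By Hopf's lemma, $\psi\ge\const\Phi$ on a small arc $r=r_0$. Since $\psi$ is superharmonic, the inequality extends to the sector $r\le r_0$. The diagonal of the square is mapped to the bisector, so $K(x,x)\ge\const x^{\pi/\vartheta}$ for small $x$, with $\pi/\vartheta<2$. A bounded derivative $K''_{xy}$ would give $K(x,x)=O(x^2)$. (The same angle governs the boundary regularity of the forward equation; see Ledger (2014).) $\Box$

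\vspace{3mm}
{\it Proof of Theorem \ref{ThAppl}.} By conditional independence and Hoeffding's inequality, we have $\E^{\bar\a}\exp(cN|\langle\phi,m^N_t-m_t\rangle|^2)\le2$. The first statement follows from (\ref{DV}) and (\ref{conv2}).

If the $\eta^i$ have the same law, then the players are exchangeable given $w$ under $\P^\a$, since the Nash equilibrium is unique. Under $\P^{\bar\a}$ they are independent given $w$, and the law of $w$ is the same under both measures. Entropy relative to a product measure is superadditive. Hence the relative entropy of the laws of $(w,X^1,\dots,X^k)$ is at most $\H_T/\lfloor N/k\rfloor\le2k\H_T/N$. Pinsker's inequality and (\ref{conv2}) complete the proof. $\Box$

\section*{References}
\hspace*{\parindent}Burzoni, M., and Campi, L. (2023). Mean field games with absorption and common noise with a model of bank run. {\it Stochastic Processes and their Applications} {\bf 164}, 206--241.

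Campi, L., and Fischer, M. (2018). $N$-player games and mean-field games with absorption. {\it Annals of Applied Probability} {\bf 28}, 2188--2242.

Campi, L., Ghio, M., and Livieri, G. (2021). $N$-player games and mean-field games with smooth dependence on past absorptions. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 57}, 1901--1939.

Cardaliaguet, P., Delarue, F., Lasry, J.-M., and Lions, P.-L. (2019). {\it The Master Equation and the Convergence Problem in Mean Field Games.} Princeton University Press.

Carmona, R., and Delarue, F. (2018). {\it Probabilistic Theory of Mean Field Games with Applications II.} Springer.

Carmona, R., and Lacker, D. (2015). A probabilistic weak formulation of mean field games and applications. {\it Annals of Applied Probability} {\bf 25}, 1189--1231.

Cirant, M., and Redaelli, D.F. (2024). A priori estimates and large population limits for some nonsymmetric Nash systems with semimonotonicity. Preprint, arXiv.

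Davies, E.B., and Simon, B. (1984). Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. {\it Journal of Functional Analysis} {\bf 59}, 335--395.

Delarue, F. (2002). On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case. {\it Stochastic Processes and their Applications} {\bf 99}, 209--286.

Di Persio, L., Garbelli, M., and Ricciardi, M. (2022). The master equation in a bounded domain with absorption. Preprint, arXiv.

Dokuchaev, N. (2012). Backward parabolic Ito equations and second fundamental inequality. {\it Random Operators and Stochastic Equations} {\bf 20}, 69--102. (First version: arXiv, June 2006.)

Du, K., and Tang, S. (2012). Strong solution of backward stochastic partial differential equations in $C^2$ domains. {\it Probability Theory and Related Fields} {\bf 154}, 255--285.

Graber, P.J., and Sircar, R. (2023). Master equation for Cournot mean field games of control with absorption. {\it Journal of Differential Equations} {\bf 343}, 816--909.

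Henry, D. (1981). {\it Geometric Theory of Semilinear Parabolic Equations.} Springer.

Huang, M., Malham\'e, R.P., and Caines, P.E. (2006). Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. {\it Communications in Information and Systems} {\bf 6}, 221--252.

Jabin, P.-E., and Wang, Z. (2016). Mean field limit and propagation of chaos for Vlasov systems with bounded forces. {\it Journal of Functional Analysis} {\bf 271}, 3588--3627.

Jourdain, B., and Tse, A. (2021). Central limit theorem over non-linear functionals of empirical measures with applications to the mean-field fluctuation of interacting diffusions. {\it Electronic Journal of Probability} {\bf 26}.

Krylov, N.V. (1980). {\it Controlled Diffusion Processes.} Springer.

Lacker, D. (2020). On the convergence of closed-loop Nash equilibria to the mean field game limit. {\it Annals of Applied Probability} {\bf 30}, 1693--1761.

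Lacker, D., and Le Flem, L. (2023). Closed-loop convergence for mean field games with common noise. {\it Annals of Applied Probability} {\bf 33}, 2681--2733.

Ladyzhenskaya, O.A., Solonnikov, V.A., and Ural'ceva, N.N. (1968). {\it Linear and Quasi-linear Equations of Parabolic Type.} American Mathematical Society.

Lasry, J.-M., and Lions, P.-L. (2007). Mean field games. {\it Japanese Journal of Mathematics} {\bf 2}, 229--260.

Ledger, S. (2014). Sharp regularity near an absorbing boundary for solutions to second order SPDEs in a half-line with constant coefficients. {\it Stochastic Partial Differential Equations: Analysis and Computations} {\bf 2}, 1--26.

Lindvall, T., and Rogers, L.C.G. (1986). Coupling of multidimensional diffusions by reflection. {\it Annals of Probability} {\bf 14}, 860--872.

McDiarmid, C. (1989). On the method of bounded differences. {\it Surveys in Combinatorics}, 148--188. Cambridge University Press.

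Mou, C., and Zhang, J. (2024). Wellposedness of second order master equations for mean field games with nonsmooth data. {\it Memoirs of the American Mathematical Society} {\bf 302}.

Pardoux, E., and Peng, S. (1990). Adapted solution of a backward stochastic differential equation. {\it Systems \& Control Letters} {\bf 14}, 55--61.

Possama\"{\i}, D., and Tangpi, L. (2021). Non-asymptotic convergence rates for mean-field games: weak formulation and McKean--Vlasov BSDEs. Preprint, arXiv.

Ricciardi, M. (2023). The convergence problem in mean field games with Neumann boundary conditions. {\it SIAM Journal on Mathematical Analysis} {\bf 55}, 3316--3343.
\end{document}
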